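\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

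\begin{document}

\title[Plane waves on incommensurate and random layers]{Limiting absorption principle and large-sample limit for the scattering of plane waves by incommensurate and random layers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theory of diffraction gratings rests on the Fredholm alternative in a period cell, which is not available for twisted bilayers, quasicrystalline slabs or disordered slabs. We consider acoustic and electromagnetic waves on an arbitrary lossless layer in $\R^3$ whose bounded measurable coefficients are statistically homogeneous along the layer. Guided waves are allowed. For every frequency and almost every incident direction we prove that the reflected and transmitted waves converge as the absorption tends to zero. The limit is independent of the absorption profile and conserves energy. For almost every frequency and direction the whole field converges to the unique solution with a generalized Rayleigh expansion. We also prove that the far field of a large lossless sample converges to that of the infinite layer, in the mean over the incident directions. This holds at each fixed frequency outside a countable set, and at all frequencies for the Helmholtz equation with a bi-periodic refractive index.

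\vspace{.2in}
\noindent Keywords: limiting absorption principle, plane wave, random layer, twisted bilayer, finite grating, Helmholtz equation, Maxwell system.
\end{abstract}

\maketitle

\section{Introduction}

A plane wave that hits a bi-periodic layer is scattered into finitely many propagating orders, and the Rayleigh expansion serves as the radiation condition. The resulting problem on one period cell obeys the Fredholm alternative. It is solvable, but guided modes can destroy uniqueness \cite{BBS}. The Limiting Absorption Principle (LAP) then singles out one solution. For sources near a periodic layer in the plane it was established in \cite{KL,K25}. Hu, Kirsch and Zhong \cite{HKZ} recently proved it for acoustic and electromagnetic plane waves on bi-periodic layers; see \cite{XH} for elastic waves.

This theory leaves two basic questions open. The first is whether exact periodicity is needed. If two gratings are stacked at a generic angle, or if holes are drilled into a slab at random, the diffraction orders become dense or fill a continuum. Compactness is lost, and the incident wave can feed guided waves at every angle. It is conceivable that these retain a fixed share of the incident power as the absorption tends to zero. The second question is whether the infinite layer describes a large finite sample at a fixed frequency. This is unclear even in the periodic case, because the edges of a lossless sample excite guided waves and turn it into a resonator.

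For non-periodic lossless layers, well-posedness is known under monotonicity conditions which exclude guided waves \cite{CZ,CMT,HL}. The weighted spaces of rough surface scattering contain plane waves in two dimensions but not in three \cite{CE}. A LAP for incommensurate media in one dimension is given in \cite{AFJ}. Schr\"odinger operators with surface potentials have been studied through their wave operators and spectra \cite{DS,JL}, which give no information at a prescribed frequency. Scattering solutions are known for an explicitly solvable lattice model \cite{BBP}, and covariant scattering operators for lattice surface models appear in \cite{SB}. We are not aware of a general answer to either question.

In this paper we treat all \emph{stationary} layers, a class that contains the periodic, almost periodic and statistically homogeneous random ones. No smoothness, smallness, monotonicity, Diophantine or mixing condition is imposed. The absorption is placed in the layer, as in \cite{K25}. At every frequency and for almost every direction, the outgoing waves converge and the limit conserves energy (Theorem \ref{th:far}). The field itself converges to the unique lossless solution whenever the density of states in the layer is finite at the given frequency, which is the case for almost all frequencies (Theorem \ref{th:near}). Finally, outside a countable set of frequencies, the same outgoing waves are obtained from large lossless samples with the Sommerfeld or Silver--M\"uller radiation condition (Theorem \ref{th:sample}). For the acoustic model of \cite{HKZ} no frequency is excluded.

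The idea is to treat all incident directions at once and to count dimensions per unit area. In this sense the propagating waves form a finite-dimensional space, and the Fredholm alternative holds up to a subspace of arbitrarily small dimension. Grazing waves are removed at an equally small cost, and conservation of energy controls what has been removed. Fredholm theory relative to a trace is due to Breuer \cite{Br} and was applied to almost periodic operators in \cite{CMS}; dissipative operators in finite von Neumann algebras are studied in \cite{KMS}. Our treatment of finite samples borrows from the approximation of $L^2$-invariants \cite{DM} and from the theory of Toeplitz sequences \cite{GS}.

Section \ref{sec2} treats the infinite layer and Section \ref{sec3} the finite samples. The facts about the trace per unit area that we use are collected in the Appendix.

\section{Well-posedness for the infinite layer}\label{sec2}

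\subsection{Problem formulation}

Write $x=(\tilde x,x_3)\in\R^2\times\R$ and $D=-i\nabla$, and fix a wavenumber $k>0$. We consider the system
\begin{equation}\label{system}
M(D)u=kAu\quad\text{in }\R^3,\qquad M(\zeta)=\zeta_1M_1+\zeta_2M_2+\zeta_3M_3,
\end{equation}
where the $M_l$ are Hermitian $d\times d$ matrices such that
\begin{equation}\label{cubic}
M(\zeta)^3=(\zeta\cdot\zeta)M(\zeta),\qquad\zeta\in\C^3 .
\end{equation}
For acoustic waves, take $u=(p,\mathbf v)$, $Mu=(-i\operatorname{div}\mathbf v,-i\nabla p)$ and $A=\diag(q,\rho I_3)$. Then \eqref{system} becomes $\operatorname{div}(\rho^{-1}\nabla p)+k^2qp=0$. For electromagnetic waves, take $u=(\mathbf E,\mathbf H)$, $Mu=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E)$ and $A=\diag(\varepsilon,\mu)$, where the relative permittivity and permeability may be anisotropic.

\begin{definition}
Let $(\Omega,\mathbb P)$ be a standard probability space with a measurable, measure preserving action of $\R^2$, written $\omega\mapsto\omega+y$. A \emph{stationary layer} is a coefficient
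\[
A(x)=I+V(\omega+\tilde x,x_3),
\]
where $V:\Omega\times\R\to\C^{d\times d}$ is measurable and Hermitian, vanishes for $|x_3|>h$, and satisfies $c_0\le I+V\le c_0^{-1}$ for some $c_0\in(0,1]$. The layer is \emph{ergodic} if the action is ergodic.
\end{definition}

By the spectral theorem there is a unitary map $f\mapsto(f_n)_{n\in Y}$ from $L^2(\Omega)$ onto a space $L^2(Y,m)$, with $m$ $\sigma$-finite, which turns translation by $y$ into multiplication by $e^{i\eta_n\cdot y}$, $\eta_n\in\R^2$. The points of $Y$ label the diffraction orders. Constant functions are carried by $\{\eta_n=0\}$.

\begin{example}
(i) For a bi-periodic layer, $\Omega=(\R/2\pi\Z)^2$, $Y=\Z^2$ and $\eta_n=n$.

(ii) For two stacked gratings with different lattices, $\Omega$ is a product of two tori, $Y=\Z^4$, and $\eta_n$ runs through the sums of two reciprocal lattice vectors. These sums are in general dense in $\R^2$.

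(iii) For a slab with holes centred at the points of a Poisson process, $\Omega$ is the space of point configurations. There is one specular order and a continuum of diffuse orders.
\end{example}

For $\xi\in\R^2$ let $\beta=\beta(\xi)=\sqrt{k^2-|\xi|^2}$ with $\Re\beta,\Im\beta\ge0$, and let $\zeta^\pm=(\xi,\pm\beta)$. Put $N=M^2+kM$. For $|\xi|<k$, the matrix $Q^\pm(\xi)=N(\zeta^\pm)/(2k^2)$ is the orthogonal projection onto $\ker(M(\zeta^\pm)-k)$, that is, onto the admissible polarizations. For $g=(g^+,g^-)\in\C^{2d}$ define
\[
P(\xi)=\diag(Q^+,Q^-),\qquad B(\xi)g=k\beta^{-1/2}\sum_\pm e^{\pm i\beta x_3}Q^\pm g^\pm ,
\]
and set $P=0$, $B=0$ for $|\xi|\ge k$. With this normalization the two waves carry the vertical energy fluxes $\pm k|Q^\pm g^\pm|^2$.

Given $\alpha\in\R^2$, set $\alpha_n=\alpha+\eta_n$ and $\beta_n=\beta(\alpha_n)$. We call $\alpha$ a \emph{cut-off vector} if $m\{n:|\alpha_n|=k\}>0$. By Fubini's theorem these vectors form a null set, and we exclude them throughout. The space of incident amplitudes is
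\[
G_\alpha=\{g\in L^2(\Omega)^{2d}: g_n=P(\alpha_n)g_n\text{ for almost all }n\}.
\]
A \emph{plane wave} corresponds to $|\alpha|<k$ and a constant $g\in\ran P(\alpha)$. It is incident from above if $g^+=0$. We look for the total field in the form $u(x)=e^{i\alpha\cdot\tilde x}v(\omega+\tilde x,x_3)$.

\begin{definition}\label{def:sol}
A \emph{solution} for $g\in G_\alpha$ is a function $v\in L^2_{\rm loc}(\R;L^2(\Omega)^d)$ such that, for almost all $n$,
\begin{align}
(M(\alpha_n,D_3)-k)v_n&=k(Vv)_n&&\text{in }\R,\label{ode}\\
v_n-B(\alpha_n)g_n&=c_n^\pm e^{\pm i\beta_nx_3}&&\text{for }\pm x_3>h,\label{rayleigh}
\end{align}
with some $c_n^\pm\in\C^d$. Its \emph{outgoing amplitude} is $g_n^\out=g_n+k^{-1}\beta_n^{1/2}(c_n^+,c_n^-)$ for $|\alpha_n|<k$, and $g^\out_n=0$ otherwise. The solutions for $g=0$ are called \emph{modes}, and their space is denoted by $\cM_\alpha$.
\end{definition}

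Equation \eqref{ode} is \eqref{system} written order by order, and \eqref{rayleigh} generalizes the Rayleigh expansion. In the periodic case, with an incident plane wave of norm $|g|=1$, the numbers $|(g_n^\out)^\pm|^2$ are the diffraction efficiencies.

\subsection{Integral equation formulation}

Let $\fh=L^2(-h,h)^d$. For $|\xi|\ne k$ and $j\in\fh$, extended by zero, define
\[
K(\xi)j=-j+N(\xi,D_3)\int_{-h}^h\frac{i}{2\beta}e^{i\beta|x_3-t|}j(t)\,dt,\qquad
F^\pm j=\int_{-h}^he^{\mp i\beta t}j(t)\,dt .
\]
By \eqref{cubic} we have $(M-k)N=(\zeta\cdot\zeta-k^2)M$. Hence
\begin{equation}\label{green}
(M(\xi,D_3)-k)Kj=kj,\qquad Kj=\frac{i}{2\beta}e^{\pm i\beta x_3}N(\zeta^\pm)F^\pm j\quad\text{for }\pm x_3>h .
\end{equation}
Define $K^0(\xi)$ in the same way with the kernel $-\sin(\beta|x_3-t|)/(2\beta)$, which is regular at $\beta=0$. Then
\begin{equation}\label{split}
K-K^0=\frac{i}{4\beta}\sum_\pm e^{\pm i\beta x_3}N(\zeta^\pm)F^\pm .
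\end{equation}
By restriction to $(-h,h)$ we regard $B$, $K$ and $K^0$ as operators into $\fh$. Let $\Pi(\xi)$ be the compression to $\fh$ of the orthogonal projection onto $\ker M(\xi,D_3)$ in $L^2(\R)^d$. This projection has the symbol $I-M(\zeta)^2/|\zeta|^2$, and $0\le\Pi\le I$.

The operators $B$ and $K$ are unbounded near $|\xi|=k$, so we regularize them. The parameter $\delta$ always runs through the numbers $2^{-l}k$, $l\ge2$, and $c$ denotes constants independent of $\delta$. On the annulus $\cA_\delta=\{||\xi|-k|<\delta\}$ set $K_\delta=K^0$ and $B_\delta=0$, and let $\pi_\delta(\xi)$ be the orthogonal projection of $\fh$ onto $(\ker F^+\cap\ker F^-)^\perp$, which has rank $2d$. Outside $\cA_\delta$ set $K_\delta=K$, $B_\delta=B$ and $\pi_\delta=0$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(i)] $\Im K=\frac12BB^*$ and $\Im K_\delta=\frac12B_\delta B_\delta^*$.
\item[(ii)] If $\pi_\delta(\xi)j=0$, then $K_\delta j=Kj$ and $B_\delta^*j=B^*j$. If in addition $\xi\in\cA_\delta$, then $Kj=0$ for $|x_3|>h$. Moreover,
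\begin{equation}\label{thin}
\int_{\R^2}\bigl(\|K-K_\delta\|_{\rm tr}+\|B-B_\delta\|_\HS^2\bigr)\,d\xi\le c\sqrt\delta .
\end{equation}
\item[(iii)] The function $C_\delta=K_\delta+\Pi$ is a uniform limit of bounded operator-valued functions with bounded support and bounded rank.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $K^0$ is self-adjoint, since its scalar kernel is real and even and $N$ has Hermitian coefficients. For $|\xi|<k$ the right hand side of \eqref{split} equals $\frac i2BB^*$. For $|\xi|>k$, $K$ is the compression of the self-adjoint operator $k(M(\xi,D_3)-k)^{-1}$.

(ii) This follows from \eqref{green}, \eqref{split} and $\int_{\cA_\delta}|\beta|^{-1}d\xi\le c\sqrt\delta$.

(iii) The spectrum of $M(\xi,D_3)$ lies in $\{0\}\cup\{|\lambda|\ge|\xi|\}$. Thus $\|K+\Pi\|\le k/(|\xi|-k)$ for $|\xi|>k$, and it suffices to consider $\xi$ in a bounded set. There $K_\delta+I-M_3^2$ is uniformly bounded from $\fh$ into $H^1(-h,h)^d$, because $N(\xi,D_3)-M_3^2D_3^2$ is of first order. The same is true of $\Pi-I+M_3^2$, whose symbol is $O(|\xi|/|\zeta|)$, and hence of $C_\delta$. Now project onto finitely many Neumann eigenfunctions of $(-h,h)$.
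\end{proof}

For fixed $\alpha$, a function of $\xi$ acts on $L^2(\Omega;\fh)$ order by order, for example $(Kj)_n=K(\alpha_n)j_n$. Equations that contain $K$ or $B$ are understood for almost every $n$. We denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\Omega;\fh)$, linear in the first argument.

\begin{lemma}\label{lem:equiv}
(a) Restriction to $|x_3|<h$ identifies the solutions for $g\in G_\alpha$ with the functions $v\in L^2(\Omega;\fh)$ that satisfy
\begin{equation}\label{LS}
v=Bg+Kj,\qquad j=Vv .
\end{equation}
The outgoing amplitude is $g^\out=g+iB^*j$.

(b) If $v,j\in L^2(\Omega;\fh)$ and $g\in G_\alpha$ satisfy $v=Bg+Kj$, then $g+iB^*j\in G_\alpha$ and
\begin{equation}\label{energy}
\|g+iB^*j\|^2=\|g\|^2-2\Im\langle j,v\rangle .
\end{equation}
The same holds with $K_\delta,B_\delta$ in place of $K,B$.
\end{lemma}

\begin{proof}
(a) By \eqref{cubic}, every solution of $(M(\xi,D_3)-k)w=0$ on $\R$ satisfies $w''+\beta^2w=0$. It vanishes if it is outgoing on both sides. With \eqref{green} this shows that \eqref{ode}, \eqref{rayleigh} are equivalent to $v_n=Bg_n+Kj_n$ on $\R$, and it gives the formula for $g^\out$.

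It remains to see that this extension of a solution of \eqref{LS} is locally square integrable. For $|\alpha_n|\ge2k$ the operator $K$ is uniformly bounded into $L^2(\R)^d$. For $|\alpha_n|\le2k$ the function $w=v_n-K^0j_n$ solves $w''+\beta_n^2w=0$. Its norm on any bounded interval is therefore controlled by its norm on $(-h,h)$, uniformly in $n$.

(b) For each order, $|g+iB^*j|^2=|g|^2+|B^*j|^2-2\Im\langle j,Bg\rangle_\fh$. By Lemma \ref{lem:K} (i), $\Im\langle j,Bg\rangle_\fh=\Im\langle j,v\rangle_\fh+\frac12|B^*j|^2$. Integrate over $Y$.
\end{proof}

Outside each annulus $\cA_\delta$, equation \eqref{LS} involves only bounded operators. It is therefore preserved under weak limits of $v$ and $g$.

\subsection{The limiting absorption argument}

An \emph{absorption profile} is a bounded, measurable and uniformly positive definite matrix function $\sigma$ on $\Omega\times(-h,h)$. We write $\|v\|_\sigma^2=\langle\sigma v,v\rangle$ and replace $V$ by $V_\epsilon=V+i\epsilon\sigma$, where $\epsilon>0$.

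\begin{lemma}\label{lem:abs}
Let $g\in G_\alpha$.
\begin{itemize}
\item[(i)] The absorbing problem has a unique solution $v^\epsilon$. Its outgoing amplitude $S_\alpha^\epsilon g$ satisfies $\|S_\alpha^\epsilon g\|^2=\|g\|^2-2\epsilon\|v^\epsilon\|_\sigma^2$.
\item[(ii)] Suppose that the lossless problem has a solution. Then all its solutions have the same outgoing amplitude, $\|g^\out\|=\|g\|$, and $S^\epsilon_\alpha g\to g^\out$ as $\epsilon\to0$. Moreover, $v^\epsilon$ converges in $L^2(\Omega;\fh)$ to the unique solution $v$ with
\begin{equation}\label{orth}
\langle\sigma v,\phi\rangle=0\quad\text{for all }\phi\in\cM_\alpha .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The identity and uniqueness follow from \eqref{energy}. The bounded operator $V_\epsilon^{-1}-K_\delta$ has a negative definite imaginary part, so it is invertible. Hence $v=B_\delta g+K_\delta V_\epsilon v$ has a solution, and $2\epsilon\|v\|_\sigma^2\le\|g\|^2$ by \eqref{energy}. Take a weak limit as $\delta\to0$.

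(ii) The first two assertions follow from \eqref{energy}. The rest is the classical argument for Lavrentiev regularization. The solutions form a closed affine space, and \eqref{orth} characterizes its element $v$ of least $\sigma$-norm. The difference $w=v^\epsilon-v$ satisfies $w=K(Vw+i\epsilon\sigma v^\epsilon)$. By \eqref{energy},
\[
\|S_\alpha^\epsilon g-g^\out\|^2=2\epsilon\bigl(\Re\langle\sigma v^\epsilon,v\rangle-\|v^\epsilon\|_\sigma^2\bigr)\le\frac\epsilon2\|v\|_\sigma^2 .
\]
Since the left hand side is nonnegative, $\|v^\epsilon\|_\sigma\le\|v\|_\sigma$. Every weak limit point of $v^\epsilon$ is a solution of norm at most $\|v\|_\sigma$, so it equals $v$. The bound on the norms makes the convergence strong.
\end{proof}

The main task is thus to construct lossless solutions. We do this for all $\alpha$ at once in the space $\cH=L^2(\Omega\times\R^2;\fh)$, using the covariant operators of the Appendix. Functions of $\xi$ now act as Fourier multipliers in $\tilde x$, and $V$ acts as multiplication by $V(\omega+\tilde x,x_3)$. Their fibres are the operators used above. For the trace per unit area $\tau$ we have
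\[
\tau(P)<\infty,\qquad\tau(1_{\cA_\delta}P)+\tau(\pi_\delta)\le c\delta,
\]
and $C_\delta$ is $\tau$-compact by Lemma \ref{lem:K} (iii).

Since $I+\Pi^{1/2}V\Pi^{1/2}\ge c_0$, the operators $I+V\Pi$ and $I+\Pi V$ are invertible, with bounds depending only on $c_0$. The operator
\begin{equation}\label{W}
W=(I+V\Pi)^{-1}V=V(I+\Pi V)^{-1}
\end{equation}
is self-adjoint. With $T_\delta=I-WC_\delta$ we have
\begin{equation}\label{T}
j=V(B_\delta g+K_\delta j)\quad\Longleftrightarrow\quad T_\delta j=WB_\delta g .
\end{equation}

\begin{lemma}\label{lem:key}
There are covariant projections $e_\delta\le P$, which increase to $P$ as $\delta\to0$, and bounded covariant operators $J_\delta=J_\delta e_\delta$ such that
\[
\tau(P-e_\delta)\le c\delta,\qquad1_{\cA_\delta}e_\delta=0,\qquad\pi_\delta J_\delta=0,\qquad T_\delta J_\delta=WB_\delta e_\delta .
\]
Put $U_\delta=B_\delta e_\delta+K_\delta J_\delta$. For almost every $\alpha$, all $\delta$ and all $g\in\ran e_{\delta,\alpha}$, the function $U_{\delta,\alpha}g$ is a solution of the lossless problem for $g$.
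\end{lemma}

\begin{proof}
Let $T_\delta^*\phi=0$, that is, $\phi=C_\delta^*W\phi$. Then $\langle C_\delta^*W\phi,W\phi\rangle_\cH=\langle\phi,W\phi\rangle_\cH$ is real, so $B_\delta^*W\phi=0$ by Lemma \ref{lem:K} (i). Thus the range of $WB_\delta$ is orthogonal to $\ker T_\delta^*$, as in the periodic case \cite{BBS,HKZ}. Lemma \ref{lem:fred} now gives a bounded covariant operator $R$ and a projection $p'$ with $\tau(p')\le\delta$ such that
\[
T_\delta RWB_\delta=WB_\delta-p'WB_\delta .
\]
Each of the three operators $1_{\cA_\delta}P$, $p'WB_\delta$ and $\pi_\delta RWB_\delta$ has rank at most $c\delta$. Let $e'_\delta$ project onto the intersection of their kernels with $\ran P$. Then $\tau(P-e'_\delta)\le c\delta$.

Let $e_\delta$ project onto $\bigcap_{\delta'\le\delta}\ran e'_{\delta'}$. These projections increase as $\delta\to0$. Summing a geometric series gives $\tau(P-e_\delta)\le c\delta$, so their supremum is $P$. The operator $J_\delta=RWB_\delta e_\delta$ has the required properties. The last assertion follows by passing to the fibres and using \eqref{T} and Lemma \ref{lem:K} (ii).
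\end{proof}

For uniqueness and for bounds on the field we use the self-adjoint operator $H=A^{-1/2}M(D)A^{-1/2}$ in $L^2(\Omega\times\R^3)^d$. Let $\Sigma$ be the set of its positive eigenvalues. This set is countable, because the space is separable. Note that $k\in\Sigma$ requires solutions that are square integrable in all three variables. Guided waves do not put $k$ into $\Sigma$.

\begin{lemma}\label{lem:unique}
If $k\notin\Sigma$, then the projection onto $\ker T_\delta$ has trace at most $c\delta$, and $\cM_\alpha=\{0\}$ for almost every $\alpha$.
\end{lemma}

\begin{proof}
Let $j\in\cH$ satisfy $T_\delta j=0$ and $\pi_\delta j=0$. Then $j=VK_\delta j$, so $\langle K_\delta j,j\rangle_\cH$ is real and $B^*j=B_\delta^*j=0$. Consider $u=Kj$ on all of $\R^3$. Its part with $|\xi|<k+\delta$ vanishes outside the layer, by \eqref{green} and Lemma \ref{lem:K} (ii). For $|\xi|\ge k+\delta$ the operator $K(\xi)$ is uniformly bounded into $L^2(\R)^d$. Hence $u\in L^2(\Omega\times\R^3)^d$ and $Mu=kAu$. It follows that $u=0$ and $j=0$. So $\pi_\delta$ is injective on $\ker T_\delta$, and \eqref{inj} gives the first assertion.

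Let $\cM\subset\cH$ be the intersection over all $\delta$ of the kernels of $(1-1_{\cA_\delta})(I-K_\delta V)$. It consists of the solutions of $u=KVu$, and its fibres are the spaces $\cM_\alpha$. By the first part, $\pi_\delta V$ is injective on $\cM$ for every $\delta$. The projection onto $\cM$ therefore has trace zero, and so it vanishes.
\end{proof}

Let $\chi$ denote restriction to $|x_3|<h$ and let $E_H$ be the spectral measure of $H$. The \emph{density of states in the layer} is the measure $\cN(\Delta)=\|\chi E_H(\Delta)\|_2^2$. We set
\[
\nu(k)=\liminf_{\epsilon\to0}\int_{[k/2,2k]}\frac{\epsilon\,d\cN(\lambda)}{(\lambda-k)^2+\epsilon^2}.
\]

\begin{lemma}\label{lem:dos}
\begin{itemize}
\item[(i)] $\nu(k)<\infty$ for almost every $k>0$, and $\nu(k)<\infty$ implies $k\notin\Sigma$.
\item[(ii)] $\|A^{1/2}U_\delta\|_2^2\le2k\,\nu(k)$ for every $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
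(i) We show that $\cN(\Delta)<\infty$ for compact $\Delta\subset(0,\infty)$. Put $X=A^{-1/2}E_H(\Delta)$ and $H_\Delta=HE_H(\Delta)$, so that $MX=AXH_\Delta$. Let $\Pi_0$ project onto $\ker M(D)$ and let $Z=(I-\Pi_0)(M-i)^{-1}$. The symbol of $Z$ is $O((1+|\zeta|)^{-1})$. Therefore $\|\chi Z^2\|_2$ and $\|\chi Z\|_4^2=\|\chi ZZ^*\chi^*\|_2$ are finite.

Since $0\notin\Delta$, we have $\Pi_0AX=0$. With the bounded operator $X'=(M-i)X=X(H_\Delta-i)+VXH_\Delta$ we obtain
\[
(I+\Pi V)\chi X=\chi(I-\Pi_0)X,\qquad(I-\Pi_0)X=ZX' .
\]
Hence $\|\chi X\|_4<\infty$. Since $ZX=Z^2X'$, we also have
\[
\chi ZX'=\chi Z^2X'(H_\Delta-i)+\chi Z\chi^*V\chi XH_\Delta .
\]
H\"older's inequality now gives $\|\chi X\|_2<\infty$, as claimed. By Fatou's theorem on Poisson integrals, $\nu$ is finite almost everywhere. If $\nu(k)<\infty$, then $\cN(\{k\})=0$. An eigenfunction for $k$ then vanishes in the layer, so it solves $Mu=ku$ and is zero.

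(ii) Fix $\delta$. For $g\in\ran e_\delta$ consider $u=Bg+KJ_\delta g$ on all of $\R^3$; it solves $Mu=kAu$. As in the proof of Lemma \ref{lem:unique}, its part with $|\xi|>k-\delta$ has norm $O(\|g\|)$ in $L^2(\Omega\times\R^3)^d$. For $|\xi|\le k-\delta$ it consists, on each side of the layer, of one incoming and one outgoing wave of the form $e^{\pm i\beta x_3}b$ with $b=Q^\pm b$.

For $\kappa$ near $k$ let $\beta_\kappa=\sqrt{\kappa^2-|\xi|^2}$ be the root near $\beta$, and put $M_\kappa=M(\xi,\pm\beta_\kappa)$. Replace such a wave by
\[
e^{\pm i\beta_\kappa x_3}(2\kappa^2)^{-1}(M_\kappa^2+\kappa M_\kappa)b,
\]
which solves $Mw=\kappa w$. We take $\kappa=z:=k+i\epsilon$ for the outgoing waves and $\kappa=\bar z$ for the incoming ones. The new waves decay away from the layer at the rate $\epsilon k/\beta+O(\epsilon^2)$. Join them to $u$ by a smooth cut-off in $h<|x_3|<h+1$, and call the result $u_\epsilon$.

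In $|x_3|>h+1$ and for $|\xi|\le k-\delta$, the function $(M-zA)u_\epsilon$ equals $-2i\epsilon$ times the new incoming waves. The rest of it has norm $O(\epsilon)\|g\|$. Hence $\Phi_\epsilon g=A^{-1/2}(M-zA)u_\epsilon$ defines a covariant operator $\Phi_\epsilon=\Phi_\epsilon e_\delta$ with
\[
\|\Phi_\epsilon\|^2\le4\epsilon^2\cdot\frac{k^2}{\beta}\cdot\frac{\beta}{2\epsilon k}\,(1+o(1))=2k\epsilon\,(1+o(1)).
\]
By construction $A^{1/2}U_\delta=\chi(H-z)^{-1}\Phi_\epsilon$. Splitting the spectrum at $\Delta=[k/2,2k]$ gives
\[
\|A^{1/2}U_\delta\|_2\le\Bigl(\int_\Delta\frac{d\cN(\lambda)}{|\lambda-z|^2}\Bigr)^{1/2}\|\Phi_\epsilon\|+\frac2k\,\|\Phi_\epsilon\|\,\tau(P)^{1/2}.
\]
Take the lower limit as $\epsilon\to0$.
\end{proof}

\subsection{Uniqueness and existence results}

\begin{theorem}\label{th:far}
Consider any stationary layer and any $k>0$. For almost every $\alpha$ the following holds.
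\begin{itemize}
\item[(i)] The lossless problem is solvable for a dense set of $g\in G_\alpha$, and the map $g\mapsto g^\out$ extends to a unitary operator $S_\alpha$ on $G_\alpha$.
\item[(ii)] For every $g\in G_\alpha$, in particular for every plane wave, and for every absorption profile $\sigma$,
\[
\|S_\alpha^\epsilon g-S_\alpha g\|\to0\quad\text{and}\quad\epsilon\|v^\epsilon\|_\sigma^2\to0\qquad\text{as }\epsilon\to0 .
\]
\end{itemize}
The operators $S_\alpha$ are the fibres of a covariant operator $S=PSP$.
\end{theorem}

\begin{proof}
For almost every $\alpha$ the projections $e_{\delta,\alpha}$ increase to the projection onto $G_\alpha$. By Lemma \ref{lem:key}, the linear space of amplitudes for which a solution exists is thus dense. By Lemma \ref{lem:abs} (ii), the map $g\mapsto g^\out$ is isometric on this space, so it extends to an isometry $S_\alpha$ of $G_\alpha$. The contractions $S_\alpha^\epsilon$ converge to $S_\alpha$ on a dense set, and hence everywhere. Lemma \ref{lem:abs} (i) then gives $\epsilon\|v^\epsilon\|_\sigma^2\to0$.

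The covariant operators $e_\delta+iB_\delta^*J_\delta$ have the fibres $S_\alpha e_{\delta,\alpha}$. They converge strongly to a covariant operator $S$, and
\begin{equation}\label{Se}
(S-P)e_\delta=iB_\delta^*J_\delta .
\end{equation}
We have $S^*S=P$ and $SS^*\le P$. Since $\tau(SS^*)=\tau(S^*S)=\tau(P)<\infty$, it follows that $SS^*=P$. Thus $S_\alpha$ is unitary for almost every $\alpha$.
\end{proof}

\begin{theorem}\label{th:near}
Let $\nu(k)<\infty$, which holds for almost every $k>0$. Then, for almost every $|\alpha|<k$ and every plane wave $b\in\ran P(\alpha)$, the lossless problem has exactly one solution $v_{\alpha,b}$. For every absorption profile, $v^\epsilon\to v_{\alpha,b}$ in $L^2(\Omega;\fh)$. Moreover,
\begin{equation}\label{bound}
\frac1{4\pi^2}\int_{|\alpha|<k}\sum_b\|A^{1/2}v_{\alpha,b}\|^2\,d\alpha\le2k\,\nu(k),
\end{equation}
where $b$ runs through an orthonormal basis of $\ran P(\alpha)$.
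\end{theorem}

\begin{proof}
Uniqueness follows from Lemmas \ref{lem:dos} (i) and \ref{lem:unique}. By Lemma \ref{lem:dos} (ii), formula \eqref{planch} and Fatou's lemma,
\[
\frac1{4\pi^2}\int_{|\alpha|<k}\liminf_{\delta\to0}\sum_b\|A^{1/2}U_{\delta,\alpha}b\|^2\,d\alpha\le2k\,\nu(k).
\]
For almost every $\alpha$ we can therefore choose a subsequence that attains the lower limit and along which each $U_{\delta,\alpha}b$ converges weakly. These functions are solutions for $e_{\delta,\alpha}b$, and $e_{\delta,\alpha}b\to b$. The weak limits are thus solutions for $b$, and they satisfy \eqref{bound}. The convergence of $v^\epsilon$ follows from Lemma \ref{lem:abs} (ii).
\end{proof}

\begin{remark}
(i) For a twisted bilayer and a plane wave, Theorem \ref{th:far} says that the infinitely many propagating Rayleigh coefficients converge, and that the limiting efficiencies add up to one.

(ii) For a bi-periodic layer a solution exists for every $\alpha$ that is not a cut-off vector \cite{HKZ}, so Lemma \ref{lem:abs} (ii) applies at all these $\alpha$. Condition \eqref{orth} is the counterpart, for absorption in the layer, of the constraint obtained in \cite{HKZ} from a complex wavenumber.

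(iii) The constant in \eqref{bound} is optimal, since a direct computation gives equality for $V=0$.
\end{remark}

\section{The limit of large samples}\label{sec3}

\subsection{Problem formulation}

In this section the layer is ergodic. We fix $\omega$ and let all operators act on functions of $x$, writing $X$ for $X^\omega$. Let $\Lambda\subset\R^2$ be a bounded open convex set containing the origin. Put $\Lambda_L=L\Lambda$ and let $\chi_L(\tilde x)$ be its indicator function.

A \emph{family of samples} consists of Hermitian matrix functions $V_L$, supported in $\Lambda_L\times(-h,h)$, such that $c_0\le I+V_L\le c_0^{-1}$ and
\begin{equation}\label{defect}
\int_{\R^3}|V_L(x)-\chi_L(\tilde x)V(\omega+\tilde x,x_3)|\,dx=o(|\Lambda_L|)\quad\text{as }L\to\infty .
\end{equation}
The basic example is $V_L=\chi_LV$. Condition \eqref{defect} also allows any treatment of the edge, and defects of density zero. There is no absorption.

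A radiating solution for the sample has the form
\[
u=u^{in}-j+N(D)\Bigl(\frac{e^{ik|x|}}{4\pi|x|}*j\Bigr),\qquad j=V_Lu .
\]
The partial Fourier transform in $\tilde x$ turns this into $u=u^{in}+Kj$. Define $W_L$ by \eqref{W} with $V_L$ in place of $V$. Then $W_L=\chi_LW_L\chi_L$ is bounded uniformly in $L$, and the equation for $j=\chi_Lj$ becomes
\[
T_Lj=W_Lu^{in},\qquad T_L=\chi_L-W_L(K+\Pi)\chi_L .
\]
The operator $\chi_L(K+\Pi)\chi_L$ is compact by Lemma \ref{lem:K} (iii) and \eqref{thin}. The first step in the proof of Lemma \ref{lem:key} and the classical Fredholm alternative give a bounded operator $J_L=\chi_LJ_LP$ with $T_LJ_L=W_LB$. By the computation leading to \eqref{energy}, the scattering matrix
\[
S_L=P+iB^*J_L
\]
does not depend on the choice of $J_L$ and is isometric on $\ran P$.

Choose unit vectors $b(\alpha)\in\ran P(\alpha)$, measurably in $|\alpha|<k$. Let $j$ be a solution for the plane wave $u^{in}=e^{i\alpha\cdot\tilde x}B(\alpha)b(\alpha)$, and let $\hat j$ be its unitary Fourier transform in $\tilde x$. Put $a_L(\xi,\alpha)=iB(\xi)^*\hat j(\xi)$. The far field pattern, that is, the coefficient of $e^{ik|x|}/|x|$ in the scattered field, is
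\[
u_L^\infty(\zeta^\pm/k,\alpha)=-ik\beta(\xi)^{1/2}a_L^\pm(\xi,\alpha).
\]
In Fourier variables, the kernel of $S_L-P$ applied to $b(\alpha)$ is $a_L(\xi,\alpha)/2\pi$. We shall compare $a_L$ with the amplitude $a_\alpha=S_\alpha b(\alpha)-b(\alpha)\in G_\alpha$ scattered by the infinite layer.

\subsection{The asymptotic rank}

We have no bound on $\|J_L\|$, and we count singular values instead. For a bounded operator $X$ and $s>0$, let $n(s;X)$ be the least codimension of a closed subspace on which $\|Xf\|\le s\|f\|$. Then $n(s;X^*)=n(s;X)$, and
\begin{equation}\label{fan}
n(s+t;X+X')\le n(s;X)+n(t;X'),\qquad n(st;XX')\le n(s;X)+n(t;X').
\end{equation}
For a family $X_L$ define
\[
\rk(X_L)=\sup_{s>0}\ \limsup_{L\to\infty}\ |\Lambda_L|^{-1}n(s;X_L).
\]
By \eqref{fan}, $\rk$ is subadditive. It does not increase under multiplication by a uniformly bounded family, or by a family with squared Hilbert--Schmidt norm $O(|\Lambda_L|)$. An example of the second kind is $B^*\chi_L$, since $|\beta|^{-1}$ is locally integrable.

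\begin{lemma}\label{lem:rk}
Let $X$ be covariant. For almost every $\omega$ and every family of samples the following holds.
\begin{itemize}
\item[(i)] If $\|X\|_2<\infty$, then $|\Lambda_L|^{-1}\|\chi_LX\|^2_\HS\to\|X\|_2^2$ and $\|\chi_LX-X\chi_L\|_\HS^2=o(|\Lambda_L|)$.
\item[(ii)] $\rk(X\chi_L)\le\rank X$ and $\rk(\chi_LX)\le\rank X$.
\item[(iii)] If $X$ is $\tau$-compact and maps into $\cH$, then $\rk(W_LX-WX\chi_L)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the pointwise ergodic theorem \cite[Chapter 6]{Kr}: for $f\in L^1(\Omega)$, the mean of $f(\omega+y)$ over $y\in\Lambda_L$ tends to $\E f$ almost surely. Let $\gamma(\omega+\tilde x,\tilde x-\tilde x')$ be the kernel of $X$ and put $f_r(\omega)=\int_{|y|>r}\|\gamma(\omega,y)\|_\HS^2dy$. The first assertion is the ergodic theorem for $f_0$. For $0<t<1$ and large $L$,
\[
\|\chi_LX(1-\chi_L)\|_\HS^2\le\int_{\Lambda_L}f_r(\omega+y)\,dy+\int_{\Lambda_L\setminus\Lambda_{tL}}f_0(\omega+y)\,dy .
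\]
After division by $|\Lambda_L|$, the right hand side tends to $\E f_r+(1-t^2)\E f_0$. Let $r\to\infty$ and $t\to1$, and repeat the argument for $X^*$.

(ii) We may assume $\rank X<\infty$. Write $X=Xp$, where $p$ is a projection with $\tau(p)=\rank X$. By (i), the eigenvalues $\lambda_l\in[0,1]$ of $\chi_Lp\chi_L$ satisfy
\[
\sum\lambda_l=(\tau(p)+o(1))|\Lambda_L|,\qquad\sum\lambda_l(1-\lambda_l)=\|(1-\chi_L)p\chi_L\|_\HS^2=o(|\Lambda_L|).
\]
For $\lambda>s^2$ we have $1\le\lambda+s^{-2}\lambda(1-\lambda)$. Hence $\rk(p\chi_L)\le\tau(p)$. The second inequality follows by taking adjoints.

(iii) By approximation in norm we may assume $\|X\|_2<\infty$. Put $X'=WX$ and $V_L'=V_L-\chi_LV$. From $X'+V\Pi X'=VX$ we get
\[
(I+V_L\Pi)(X'\chi_L-W_LX)=(1-\chi_L)X'\chi_L-\chi_LVX(1-\chi_L)+V_L'(\Pi X'\chi_L-X).
\]
The first two terms on the right have squared Hilbert--Schmidt norm $o(|\Lambda_L|)$ by (i). If $\|Z\|_2<\infty$, the kernel of $Z$ yields a function $f\in L^1(\Omega\times(-h,h))$ such that
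\[
\|V_L'Z\|_\HS^2\le\int|V_L'(x)|^2f(\omega+\tilde x,x_3)\,dx .
\]
Use $f\le r+f1_{\{f>r\}}$, \eqref{defect} and the ergodic theorem, and then let $r\to\infty$. This shows that the integral is $o(|\Lambda_L|)$, which settles the third term. Finally, $(I+V_L\Pi)^{-1}$ is uniformly bounded.
\end{proof}

\subsection{Convergence of the far field}

For a Borel set $\Theta$ of the unit sphere put $\varphi(\xi)=\diag(1_\Theta(\zeta^+/k)Q^+,1_\Theta(\zeta^-/k)Q^-)$ if $|\xi|<k$, and $\varphi(\xi)=0$ otherwise.

\begin{theorem}\label{th:sample}
Let the layer be ergodic, let $k\notin\Sigma$, and fix $b(\alpha)$ and $\Theta$ as above. For almost every $\omega$ and every family of samples the following holds as $L\to\infty$.
\begin{itemize}
\item[(i)] $\|S_L-P-P\chi_L(S-P)\|_\HS^2=o(|\Lambda_L|)$. In particular,
\[
\frac1{|\Lambda_L|}\int\limits_{|\alpha|<k}\int\limits_{|\xi|<k}\Bigl|a_L(\xi,\alpha)-\frac{P(\xi)}{2\pi}\int_{\Lambda_L}e^{i(\alpha-\xi)\cdot y}a_\alpha(\omega+y)\,dy\Bigr|^2d\xi\,d\alpha\to0 .
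\]
\item[(ii)] The power scattered into $\Theta$ per unit area has a deterministic limit:
\[
\frac1{|\Lambda_L|}\int_\Theta|u_L^\infty(\hat x,\alpha)|^2ds(\hat x)\ \longrightarrow\ k\int_Y|\varphi(\alpha_n)(a_\alpha)_n|^2dm(n)
\]
in $L^1$ of the disc $|\alpha|<k$.
\end{itemize}
\end{theorem}

\begin{proof}
Only countably many covariant operators occur below, so one null set of $\omega$ suffices. For fixed $\delta$ we write $X_L\sim X_L'$ if $\rk(X_L-X_L')\le c\delta$.

\emph{Step 1: removal of the grazing waves.} Let $\delta'<\delta$. By \eqref{thin},
\[
\|\chi_L(K-K_{\delta'})\chi_L\|_{\rm tr}+\|\chi_L(B-B_{\delta'})\|_\HS^2\le c\sqrt{\delta'}\,|\Lambda_L| .
\]
The operators $K_{\delta'}-K_\delta$ and $B_{\delta'}-B_\delta$ are bounded and have rank at most $c\delta$. Apply \eqref{fan} and Lemma \ref{lem:rk} (ii) for fixed $s$, and let $\delta'\to0$. This gives $\chi_LK\chi_L\sim\chi_LK_\delta\chi_L$ and $\chi_LB\sim\chi_LB_\delta$. By Lemma \ref{lem:rk} (iii),
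\begin{equation}\label{sim}
T_L\sim T_\delta\chi_L,\qquad W_LB\sim WB_\delta\chi_L .
\end{equation}

\emph{Step 2: $T_L$ has few small singular values.} By Lemmas \ref{lem:unique} and \ref{lem:fred} there is a bounded covariant operator $R$ with $\rank(RT_\delta-I)\le c\delta$. Hence $Z_L=RT_L-\chi_L$ satisfies $\rk(Z_L)\le c\delta$. If $j=\chi_Lj$ and $\|Z_Lj\|\le\frac12\|j\|$, then $\|j\|\le2\|R\|\,\|T_Lj\|$. Consequently, for every bounded operator $X=\chi_LX$,
\begin{equation}\label{count}
n(2\|R\|s;X)\le n(\tfrac12;Z_L)+n(s;T_LX).
\end{equation}

\emph{Step 3: comparison of the solutions.} By \eqref{sim} and Lemmas \ref{lem:key} and \ref{lem:rk},
\[
T_LJ_L=W_LB\sim WB_\delta e_\delta\chi_L=T_\delta J_\delta\chi_L\sim T_\delta\chi_LJ_\delta\sim T_L\chi_LJ_\delta .
\]
Now \eqref{count} gives $J_L\sim\chi_LJ_\delta$. Multiplying by $iB^*\chi_L$ and using \eqref{Se}, we find
\[
S_L-P\sim iB_\delta^*\chi_LJ_\delta\sim\chi_L(S-P)e_\delta\sim\chi_L(S-P).
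\]
Multiply by $P$ from the left. Since $\delta$ is arbitrary, $X_L=S_L-P-P\chi_L(S-P)$ satisfies $\rk(X_L)=0$.

\emph{Step 4: the Hilbert--Schmidt norm.} Fix one value of $\delta$. For large $L$, \eqref{count} shows that $n(t;J_L)\le C|\Lambda_L|(1+t^{-2})$ for all $t>0$, with $C$ independent of $L$ and $t$. The same bound holds for $B^*\chi_L$, $P\chi_L$ and $\chi_L(S-P)$. By \eqref{fan} with $t=\sqrt{s/2}$ we get $n(s;X_L)\le C'|\Lambda_L|(1+s^{-1})$. Conservation of energy gives $\|X_L\|\le4$. Therefore
\[
\frac{\|X_L\|_\HS^2}{|\Lambda_L|}=\int_0^42s\,\frac{n(s;X_L)}{|\Lambda_L|}\,ds\to0
\]
by dominated convergence. The second assertion of (i) follows by writing the kernel of $X_L$ in Fourier variables with the help of \eqref{symbol}.

\emph{Step 5: proof of (ii).} The surface element on the sphere is $d\xi/(k\beta)$, so $\int_\Theta|u_L^\infty|^2ds=k\int|\varphi a_L|^2d\xi$. By (i) and Lemma \ref{lem:rk} (i), applied to the multiplier $\varphi$,
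\[
\|\varphi(S_L-P)-\chi_L\varphi(S-P)\|_\HS^2=o(|\Lambda_L|).
\]
By \eqref{symbol} and Plancherel's theorem, $|\Lambda_L|^{-1}\int|\varphi a_L|^2d\xi$ therefore differs by $o(1)$ in $L^1(d\alpha)$ from
\[
f_L(\alpha)=\frac1{|\Lambda_L|}\int_{\Lambda_L}|(\varphi_\alpha a_\alpha)(\omega+y)|^2dy ,
\]
where $\varphi_\alpha$ is the fibre of $\varphi$. By the ergodic theorem and Fubini's theorem, almost surely $f_L(\alpha)\to\|\varphi_\alpha a_\alpha\|^2$ for almost every $\alpha$, and the integrals over $\alpha$ converge as well. Since $f_L\ge0$, the convergence holds in $L^1$.
\end{proof}

\begin{remark}
(i) Consider the acoustic model of \cite{HKZ}, where $\rho=1$ and $q\in L^\infty$ is bi-periodic. If $k\in\Sigma$, then $k^2$ is an eigenvalue of $-\Delta-k^2(q-1)$ in $L^2(\R^3)$. Filonov and Klopp \cite[Theorem 1.1]{FK} proved that such an operator has purely absolutely continuous spectrum. Hence $\Sigma=\emptyset$, and Theorem \ref{th:sample} holds at every frequency, including those with bound states in the continuum. For incidence from above and $\Theta$ in the upper hemisphere, the limit in (ii) is $k$ times the sum of the efficiencies of the orders that point into $\Theta$. In this sense the Rayleigh expansion follows from the Sommerfeld radiation condition.

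(ii) We do not know whether $\Sigma$ is empty for non-periodic layers, or whether Theorem \ref{th:far} can fail for some $\alpha$ that is not a cut-off vector. The proofs give no rate of convergence in Theorems \ref{th:far} and \ref{th:sample}.
\end{remark}

\section{Appendix}

\subsection{Covariant operators and the trace per unit area}

The material of this subsection is standard; see \cite{LPV} for the algebra and its trace, and \cite{FaK} for the inequalities. Let $\fh$ be any separable Hilbert space. Operators between different such spaces are regarded as blocks of operators on the direct sum.

A bounded operator $X$ on $L^2(\Omega\times\R^2;\fh)$ is \emph{covariant} if it is given by a measurable family $X^\omega$ of operators on $L^2(\R^2;\fh)$ and commutes with the maps $F(\omega,\tilde x)\mapsto F(\omega-y,\tilde x+y)$, $y\in\R^2$. The covariant operators form a von Neumann algebra. The representation
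\[
F(\omega,\tilde x)=\frac1{2\pi}\int_{\R^2}e^{i\alpha\cdot\tilde x}f(\alpha,\omega+\tilde x)\,d\alpha
\]
defines a unitary map $F\mapsto f$, which turns these maps into multiplication by $e^{i\alpha\cdot y}$. Hence $X$ is a direct integral of \emph{fibres} $X_\alpha$ on $L^2(\Omega;\fh)$. Products, adjoints, kernel projections and limits of monotone sequences can be computed in almost every fibre. A Fourier multiplier $X(\xi)$ has the fibres $(X_\alpha f)_n=X(\alpha_n)f_n$. For $\psi\in L^2(\R^2)$ and a constant $b\in\fh$ we have
\begin{equation}\label{symbol}
X^\omega(\psi b)(\tilde x)=\frac1{2\pi}\int_{\R^2}e^{i\alpha\cdot\tilde x}(X_\alpha b)(\omega+\tilde x)\,\hat\psi(\alpha)\,d\alpha .
\end{equation}

For $X\ge0$ put $\tau(X)=\E\operatorname{Tr}(1_{[0,1]^2}X^\omega1_{[0,1]^2})$. This is a faithful, normal, semifinite trace. In particular $\tau(X^*X)=\tau(XX^*)$, and $\tau$ is continuous along decreasing sequences of projections of finite trace. The norms $\|X\|_p=\tau(|X|^p)^{1/p}$ satisfy H\"older's inequality. By \eqref{symbol},
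\begin{equation}\label{planch}
\|X\|_2^2=\frac1{4\pi^2}\int_{\R^2}\sum_b\|X_\alpha b\|^2\,d\alpha ,
\end{equation}
where $b$ runs through an orthonormal basis of $\fh$. If this is finite, then $X^\omega$ has an integral kernel $\gamma(\omega+\tilde x,\tilde x-\tilde x')$, and $\|X\|_2^2=\E\int\|\gamma(\omega,y)\|_\HS^2dy$.

By polar decomposition, the projections onto $(\ker X)^\perp$ and onto the closure of $\ran X$ have the same trace. We call it $\rank X$. For a covariant projection $p$ it follows that
\begin{equation}\label{inj}
\tau(p)\le\rank X\quad\text{if $X$ is injective on }\ran p .
\end{equation}
Moreover, $\tau(\bigvee p_l)\le\sum\tau(p_l)$ for any sequence of covariant projections. A covariant operator is \emph{$\tau$-compact} if it is a norm limit of covariant operators of finite rank.

\subsection{A Fredholm alternative per unit area}

The following lemma is a basic fact of Breuer's theory \cite{Br}. We include the proof.

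\begin{lemma}\label{lem:fred}
Let $T=I-X$, where $X$ is $\tau$-compact, and let $p_0$ and $p_0'$ project onto $\ker T$ and $\ker T^*$. For every $\delta>0$ there are a bounded covariant operator $R$ and covariant projections $p,p'$ of trace at most $\delta$ such that
\[
RT=I-p_0-p,\qquad TR=I-p_0'-p' .
\]
\end{lemma}

\begin{proof}
Choose $X_1$ of finite rank with $\|X-X_1\|\le\frac12$, and let $0<s<\frac14$. If $X_1f=0$, then $\|Tf\|\ge\frac12\|f\|$. Hence $X_1$ is injective on the range of $1_{[0,s]}(T^*T)$, and this projection has finite trace by \eqref{inj}. Consequently the trace of $p=1_{(0,s]}(T^*T)$ tends to zero as $s\to0$. The same holds for $p'=1_{(0,s]}(TT^*)$. Choose $s$ so small that both traces are at most $\delta$, and put $R=\psi(T^*T)T^*$ with $\psi(t)=t^{-1}1_{\{t>s\}}$.
\end{proof}

\end{document}
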